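\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\wG}{\widetilde G}
\newcommand{\hG}{\widehat G}
\newcommand{\Br}{\operatorname{Branch}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\title{On isolated components in the moduli of branchvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

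\begin{document}
\maketitle

\section*{}
Let us recall two ways of completing the space of subvarieties of
$\bP^n$ over an algebraically closed field $k$ of characteristic zero.
The first is the Hilbert scheme, in which limits stay embedded but may
become nonreduced. By Hartshorne's theorem \cite{Ha}, two subschemes lie
in the same connected component as soon as they have the same Hilbert
polynomial.

The second is due to Alexeev and Knutson \cite{AK}. A
\emph{branchvariety} of $\bP^n$ is a reduced scheme $X$ with a finite
morphism $\pi:X\to\bP^n$. Fix the Hilbert polynomial and, for each $i$,
the total degree of the $i$-dimensional components. Then flat families of
branchvarieties form an algebraic stack whose coarse moduli space is
proper \cite[Theorem 0.4]{AK}. Such families have a finer locally
constant invariant, the \emph{forest} \cite[\S7]{AK}. It has one rooted
tree for each connected component of $X$. If $X$ is connected, the root
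is labeled by $\chi(\cO_X)$, and deleting the root leaves the forest of a
general hyperplane section. We write $\Br_F(\bP^n)$ for the stack of
branchvarieties with forest $F$.

The description of the connected components is left as an open problem
in the introduction to \cite{AK}, with one partial result suggested by
Koll\'ar. The analogue of Hartshorne's theorem would say that every
nonempty $\Br_F(\bP^n)$ is connected. Related moduli spaces give evidence
both ways: toric Hilbert schemes can be disconnected (Santos \cite{Sa}),
while the stack of connected reduced curves of a given genus is connected
(Bozlee \cite{Bo1}, with a sharper statement in \cite{Bo2}).

We show that the analogue is false in every dimension $\ge2$. Call a
connected component of $\Br_F(\bP^n)$ an \emph{island} if it is a single
$\PGL_{n+1}$-orbit. For every large $d$ there is a tree $F$ of degree $d$
for which $\Br_F(\bP^2)$ has more than $d!$ islands, and even the Hilbert
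function does not tell them apart (Theorem~\ref{thm:main}). The note
covers the following:
\begin{enumerate}
\item Why islands can exist.
\item How to recognize an island.
\item A large supply of islands.
\item The rank metric computation in detail.
\item Comparison with curves, where the forest does determine the
  component.
\end{enumerate}

\section{Why islands can exist}

Take $d$ copies of $\bP^m$ and glue them along a thickening of a
hyperplane $H=\{x_0=0\}$, in the same way at all points of $H$. The
stabilizer of such a branchvariety is parabolic, so its orbit is complete
and hence closed. The orbit is therefore an island as soon as every
infinitesimal deformation comes from moving $H$.

Two other ways of moving have to be prevented. If $\pi^*\cO(1)$ has
sections besides the linear forms, we can add them to $x_0$. So the
remaining generators of the homogeneous coordinate ring must have degree
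at least $2$. If only $x_0^e$ occurs in their relations, for some
$e\ge2$, we can replace it by any form of degree $e$. We will use
generators of degrees $2$ and $3$, with many relations in each degree and
six relations tying the two degrees together.

Studying the deformations of a cone over a finite set one weight at a
time goes back to Pinkham \cite{Pi}. Our criterion is a relative of the
method of trivial negative tangents of Iarrobino--Emsalem \cite{IE} and
Jelisiejew \cite{Je}, which produces irreducible components of Hilbert
schemes. To get a connected component we also remove the deformations of
weight zero.

\section{How to recognize an island}

Fix integers $2\le m\le n$. Let $\Gamma$ be a set of $d>1$ elements and
$k^\Gamma$ the algebra of functions on it. By a \emph{filtration} we mean
an increasing chain of subspaces $V_i\subset k^\Gamma$, $i\in\bZ$, with
\[
  V_{-1}=0,\qquad V_0=V_1=k\cdot1,\qquad V_iV_{i'}\subset V_{i+i'},
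  \qquad V_i=k^\Gamma \text{ for } i\gg0 .
\]
Choose a basis $B$ of $k^\Gamma$ containing a basis of each $V_i$, and
for $f\in B$ let $\deg f$ be the least $i$ with $f\in V_i$.

Let $\Fl$ be the variety of flags of linear subspaces
$H\subset\Pi\subset\bP^n$ of dimensions $m-1$ and $m$. A flag defines a
sheaf of algebras on $\Pi$,
\begin{equation}\label{eq:A}
  \cA=\sum_{i\ge0} I_H^{\,i}\,V_i=\bigoplus_{f\in B}I_H^{\deg f}f
  \ \subset\ \cO_\Pi\otimes k^\Gamma .
\end{equation}
It is reduced, so $X_V(H,\Pi)=\Spec\cA$ is a branchvariety of dimension
$m$ and degree $d$. It consists of $d$ disjoint sheets over
$\Pi\setminus H$. Formula \eqref{eq:A} defines a flat family over $\Fl$.

\begin{defn}
  Let $j\ge0$. A \emph{cocycle of weight $j$} is a linear map
  $\varphi:k^\Gamma\to k^\Gamma$ such that
  \[
    \delta\varphi(f,f'):=\varphi(f)f'+f\varphi(f')-\varphi(ff')\in
    V_{i+i'-j}
    \quad\text{whenever } f\in V_i,\ f'\in V_{i'} .
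  \]
  The filtration is \emph{rigid} if for every $j\ge0$ and every cocycle
  $\varphi$ of weight $j$ there is a constant $\kappa\in k$, with
  $\kappa=0$ unless $j=1$, such that
  \[
    (\varphi-\kappa i)\,V_i\subset V_{i-j}\quad\text{for all } i .
  \]
\end{defn}

\begin{thm}\label{thm:criterion}
  If $V$ is rigid, then the branchvarieties $X_V(H,\Pi)$, for
  $(H,\Pi)\in\Fl$, form an island.
\end{thm}

\begin{proof}
  They form one orbit, the image of $\Fl\to\Br_F(\bP^n)$. The image is
  connected. It is closed because $\Fl$ is complete and the coarse moduli
  space is separated. We will show that every first order deformation of
  $X=X_V(H,\Pi)$ is induced by a tangent vector to $\Fl$. As $\Fl$ is
  smooth, the morphism is then smooth and its image is open.

  Suppose first that $n=m$. Let $H=\{x_0=0\}$, and let $z_r=x_r/x_0$ be
  the coordinates on $U=\bP^m\setminus H$. A deformation over $k[\eps]$,
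  $\eps^2=0$, is a locally free algebra $\cA_\eps$ deforming $\cA$. Since
  $\cA$ is a sum of line bundles and $m\ge2$, we have
  $H^1(\bP^m,\mathcal{E}nd\,\cA)=0$, so $\cA_\eps\simeq\cA[\eps]$ as
  deformations of modules. Over $U$ the idempotents lift, and they
  identify $\cA_\eps|_U$ with $\cO_U[\eps]\otimes k^\Gamma$ as an
  algebra. Comparing the two identifications, we get
  \[
    \cA_\eps=(1+\eps\Phi)\,\cA[\eps],\qquad
    \Phi=\sum_\alpha z^\alpha\varphi_\alpha,\qquad
    \varphi_\alpha\in\End(k^\Gamma),
  \]
  inside the rational functions with values in $k^\Gamma[\eps]$. This
  module is closed under multiplication, which means that
  $\delta\Phi(s,s')\in\cA$ for all local sections $s,s'$ of $\cA$.

  Put $h=x_0/x_1$. A polynomial of degree $j$ in $z$ has a pole of order
  exactly $j$ along $H$. Expanding in the basis $B$, we see that
  \begin{equation}\label{eq:pole}
    h^i\sum_\alpha z^\alpha f_\alpha\in\cA
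    \text{ at the generic point of }H
    \iff f_\alpha\in V_{i-|\alpha|}\text{ for all }\alpha .
  \end{equation}
  Apply this to $\delta\Phi(h^if,h^{i'}f')$ with $f\in V_i$ and
  $f'\in V_{i'}$. It shows that $\varphi_\alpha$ is a cocycle of weight
  $|\alpha|$.

  Define $E\in\End(k^\Gamma)$ by $Ef=(\deg f)f$ for $f\in B$. By
  rigidity, $\Phi=\lambda(z)E+\Phi'$, where $\lambda$ is a linear form
  and the coefficient of $z^\alpha$ in $\Phi'$ sends each $V_i$ into
  $V_{i-|\alpha|}$. By \eqref{eq:pole}, $\Phi'$ preserves $\cA$ in
  codimension one, hence everywhere. Therefore
  $\cA_\eps=(1+\eps\lambda E)\cA[\eps]$. Finally,
  \[
    (1+\eps\lambda(z) E)\bigl(x_0^{\deg f}f\bigr)=
    \bigl(x_0+\eps\lambda(x_1,\dots,x_m)\bigr)^{\deg f}f ,
  \]
  so $\cA_\eps$ is obtained by moving $H$.

  Now let $n>m$ and $\Pi=\{x_{m+1}=\dots=x_n=0\}$. Given a deformation
  $X_\eps\to\bP^n_{k[\eps]}$, the first $m+1$ coordinates define a finite
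  morphism to $\bP^m_{k[\eps]}$, to which the previous case applies.
  Since $V_1=k\cdot1$, the only sections of $\cA_\eps(1)$ are the linear
  forms in $x_0,\dots,x_m$. Hence the remaining coordinates only move
  $\Pi$.
\end{proof}

\begin{exmp}
  Let $d=2$, and let $f=(1,-1)$ have degree $e\ge2$. Then $X_V$ is the
  double cover $y^2=x_0^{2e}$. The map $\varphi(1)=0$, $\varphi(f)=f$ is
  a cocycle of every weight $j\le2e$. So $V$ is not rigid, which reflects
  the freedom to vary the branch divisor.
\end{exmp}

\begin{exmp}\label{exmp:forest}
  Let $X\to\Pi$ be a branchvariety with
  $\pi_*\cO_X\simeq\cO\oplus\bigoplus_{s=1}^{d-1}\cO(-e_s)$, all $e_s>0$.
  Its general linear sections of positive dimension are connected, and
  their Euler characteristics depend only on the $e_s$. So its forest is
  a tree determined by the $e_s$: a trunk of $m$ vertices carrying $d$
  leaves. In particular, the forest of $X_V$ depends only on $m$ and the
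  numbers $\dim V_i$.

  We get the same forest from a central copy of $\Pi$ with $d-1$ other
  copies attached along arbitrary hypersurfaces of degrees $e_s$. For
  general hypersurfaces this is not in the orbit of $X_V$. Thus one rigid
  filtration already makes $\Br_F(\bP^n)$ disconnected.
\end{exmp}

\section{A large supply of islands}

\begin{thm}\label{thm:main}
  Let $2\le m\le n$. For every sufficiently large $d$ there is a tree
  $F$, of dimension $m$ and degree $d$, such that $\Br_F(\bP^n)$ has at
  least
  \[
    2^{\,d(\log_2d)^2/200}
  \]
  connected components which are islands. The branchvarieties in these
  islands are connected and Cohen--Macaulay, and they all have the same
  Hilbert function $i\mapsto h^0(X,\pi^*\cO(i))$.
\end{thm}

The filtrations come from the rank of matrices over $\bF_2$. Let
$N\ge24$, let $W=\bF_2^N$ with basis $u_1,\dots,u_N$, and put
\[
  \wG=(W\otimes W)\oplus(W\otimes W),\qquad
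  \tilde\ell(P,Q)=2\rk P+3\rk Q .
\]
Write $D_r=u_r\otimes u_r$. For $s=0,1,2$ define a \emph{long link} and a
\emph{short link} in $\wG$:
\[
  (D_{4s+1}+D_{4s+2}+D_{4s+3},\ D_{4s+1}+D_{4s+2})
  \qquad\text{and}\qquad (D_{4s+4},\ D_{4s+4}).
\]
Let $G$ be the quotient of $\wG$ by the span of the six links, so that
$|G|=2^{2N^2-6}$. Let $\ell(g)$ be the minimum of $\tilde\ell$ over the
representatives of $g\in G$.

It helps to view $\ell$ as a word length. A \emph{letter} is a triple
$a=(\tau;v,w)$ with $\tau\in\{2,3\}$ and $v,w\in W\setminus0$. Its
\emph{cost} is $|a|=\tau$. It represents $(v\otimes w,0)$ if $\tau=2$ and
$(0,v\otimes w)$ if $\tau=3$; we write $a$ also for the image in $G$. A
\emph{word} $\omega$ is a finite sequence of letters, and its cost
$|\omega|$ is the sum of their costs. Then $\ell(g)$ is the least cost of
a word with sum $g$. In particular $\ell$ is subadditive, and
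$2\le\ell(g)\le5N$ for $g\ne0$.

Each $g\in G$ defines a function $\chi_g$ on $\hG=\Hom(G,\{\pm1\})$, and
these functions are a basis of $k^{\hG}$. So every subset
$\Gamma\subset\hG$ with at least two elements has a filtration
\[
  V_i(\Gamma)=\operatorname{span}\{\chi_g|_\Gamma:\ \ell(g)\le i\}.
\]
Call $\Gamma$ \emph{dense} if the functions $\chi_g|_\Gamma$ with
$\ell(g)\le12$ are linearly independent.

\begin{thm}\label{thm:rigid}
  If $\Gamma$ is dense, then the filtration $V(\Gamma)$ is rigid.
\end{thm}

We prove this in the next section. Theorem~\ref{thm:main} follows from it
by counting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $N=\lfloor(\log_2d)/13\rfloor$. There are fewer than $2^{2N+1}$
  letters, and a word of cost $\le12$ has at most six of them. So for
  large $d$
  \[
    r:=\dim V_3(\hG)\le2^{2N+1},\qquad
    M:=\dim V_{12}(\hG)\le2^{12N+6}\le d/2,\qquad d\le|G| .
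  \]
  By linear algebra there is a dense subset with $M$ elements, and every
  subset containing it is dense. Hence the number of dense subsets with
  $d$ elements is at least
  \[
    \binom{|G|-M}{d-M}\ge\bigl(|G|/d\bigr)^{d/2}.
  \]
  Each of them gives an island, by Theorems \ref{thm:criterion} and
  \ref{thm:rigid}.

  Fix a dense $\Gamma$, and suppose that a dense $\Gamma'$ gives the same
  island. From $X_V(H,\Pi)$ we recover $\Pi$ as the image, $H$ as the
  branch locus, the set of sheets over $\Pi\setminus H$, and the
  filtration, by \eqref{eq:pole}. So there is a bijection
  $\theta:\Gamma\to\Gamma'$ respecting the filtrations. By density it
  induces an automorphism $T$ of $V_3(\hG)$, with
  $(Tf)(\gamma)=f(\theta\gamma)$ for $\gamma\in\Gamma$.

  Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ so that evaluation at these
  points is injective on $V_3(\hG)$. The points
  $\theta\gamma_1,\dots,\theta\gamma_r$ determine $T$. In turn $T$
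  determines $\theta$, because the letters generate $G$, so that
  $V_3(\hG)$ separates the points of $\hG$. Thus there are at most
  $|G|^r$ possibilities for $\Gamma'$.

  There are at most $d^{5N}$ possible sequences $(\dim V_i(\Gamma))_i$.
  One of them is therefore shared by at least
  \[
    \bigl(|G|/d\bigr)^{d/2}\,|G|^{-r}\,d^{-5N}=2^{(1-o(1))N^2d}
    =2^{(1/169-o(1))\,d(\log_2d)^2}
  \]
  islands. This sequence fixes the splitting type of $\cA$, hence the
  Hilbert function and, by Example~\ref{exmp:forest}, the forest. Each
  $X_V$ is connected since $h^0(\cA)=1$, and is Cohen--Macaulay since it
  is finite and flat over $\Pi$.
\end{proof}

\section{The rank metric computation in detail}

This section proves Theorem~\ref{thm:rigid}. We write $V_i$ for
$V_i(\Gamma)$ and $\chi_g$ for $\chi_g|_\Gamma$. Let $\varphi$ be a
cocycle of weight $j$.

\subsection*{Reduction to letters}
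For a letter $a$ put $\psi_a=\chi_a\varphi(\chi_a)$. Since $\chi_a^2=1$,
we have $\varphi(\chi_a)=\chi_a\psi_a$. The cocycle condition gives
$\varphi(1)\in V_{-j}$ and, by induction on the number of letters,
\begin{equation}\label{eq:leibniz}
  \varphi(\chi_g)\equiv\chi_g\sum_{a\in\omega}\psi_a
  \pmod{V_{|\omega|-j}}
\end{equation}
for every word $\omega$ with sum $g$. For $\omega=(a,a)$ this shows that
$\psi_a\in V_{6-j}$. By density there is a unique expansion
\[
  \psi_a=\sum_{\ell(b)+j\le6}c_b(a)\,\chi_b,\qquad c_b(a)\in k .
\]

Say that a word $\omega$ with sum $g$ is \emph{active} for $b$ if
\[
  |\omega|<\ell(g+b)+j .
\]
By subadditivity every letter of an active word is active. Let
$\omega,\omega'$ be active words of cost $\le6$ with the same sum $g$.
Subtract the two congruences \eqref{eq:leibniz} and take the coefficient
of $\chi_{g+b}$. This is legitimate because $\Gamma$ is dense and only
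functions $\chi_{g'}$ with $\ell(g')\le12$ occur. We obtain
\begin{equation}\label{eq:rel}
  \sum_{a\in\omega}c_b(a)=\sum_{a\in\omega'}c_b(a).
\end{equation}
From these equations we will deduce the following.

\smallskip\noindent\textbf{Claim.}
\emph{If $(b,j)\ne(0,1)$, then $c_b(a)=0$ for every letter $a$ active for
$b$. If $(b,j)=(0,1)$, there is $\kappa\in k$ such that
$c_0(a)=\kappa|a|$ for every active letter $a$.}
\smallskip

The Claim implies the theorem. Indeed,
$\varphi(\chi_a)=\sum_bc_b(a)\chi_{a+b}$, and $\chi_{a+b}\in V_{|a|-j}$
whenever $a$ is not active for $b$. Hence, with $\kappa=0$ if $j\ne1$,
\[
  \varphi(\chi_a)\equiv\kappa|a|\,\chi_a \pmod{V_{|a|-j}}
\]
for all letters. By \eqref{eq:leibniz},
$\varphi(\chi_g)\equiv\kappa|\omega|\chi_g$ modulo $V_{|\omega|-j}$ for
every word $\omega$ with sum $g$. This gives
$(\varphi-\kappa i)V_i\subset V_{i-j}$.

To prove the Claim, fix $b$ and put $c=c_b$ and $t=\ell(b)+j\le6$. If
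$t=0$, no letter is active, so assume $t\ge1$. Write $b$ as a sum of at
most three letters. Let $W_1\subset W$ be spanned by $u_1,\dots,u_{12}$
and the vectors of these letters, so that $\dim W_1\le18$.

If $W'\subset W$ is a subspace, $P\in W'\otimes W'$ and $v,w\notin W'$,
then $\rk(P+v\otimes w)=\rk P+1$. Suppose that $W'\supset W_1$ and that
$g\in G$ has a representative with both components in $W'\otimes W'$.
Then all its representatives have this property, because the links do.
Therefore
\begin{equation}\label{eq:generic}
  \ell(g+a)=\ell(g)+\tau
  \qquad\text{for } a=(\tau;v,w) \text{ with } v,w\notin W' .
\end{equation}
In particular, every letter with $v,w\notin W_1$ is active.

\subsection*{Step 1: on active letters, $c$ depends only on the cost}
Fix $\tau$ and omit it from the notation for letters. Let $(v,w)$ be
active, put $W'=W_1+\langle v,w\rangle$, and take any $v',w'\notin W'$.
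The word $\bigl((v,w),(v',w')\bigr)$ is active by \eqref{eq:generic}.
Over $\bF_2$ we have
\[
  v\otimes w+v'\otimes w'=(v+v')\otimes w+v'\otimes(w+w').
\]
The word on the right has the same sum and cost, so it is active too, and
\eqref{eq:rel} gives
\[
  c(v,w)+c(v',w')=c(v+v',w)+c(v',w+w').
\]
The vector $w+w'$ also lies outside $W'$. Using it in place of $w'$ gives
\[
  c(v,w)+c(v',w+w')=c(v+v',w)+c(v',w').
\]
Adding the two equations, we get $c(v,w)=c(v+v',w)$. Thus the first
vector of an active letter $(v,w)$ may be replaced by any vector outside
$W_1+\langle v,w\rangle$; the letter stays active and $c$ is unchanged.
By symmetry the same holds for the second vector.

Given active letters $(v_1,w_1)$ and $(v_2,w_2)$, put
$W''=W_1+\langle v_1,w_1,v_2,w_2\rangle$. Choose $v_3\notin W''$ and
$w_3\notin W''+\langle v_3\rangle$, which is possible as $N\ge24$. Then
$c(v_i,w_i)=c(v_3,w_i)=c(v_3,w_3)$ for $i=1,2$. So $c$ has a constant
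value $C_\tau$ on the active letters of cost $\tau$.

\subsection*{Step 2: if $t>\tau$ then $C_\tau=0$}
Take $v,v'$ independent modulo $W_1$, and $w\notin W_1$. The word
$\bigl((v,w),(v',w)\bigr)$ and the letter $(v+v',w)$ have the same sum
$g$. By \eqref{eq:generic}, $\ell(g+b)+j=t+\tau>2\tau$. Both are
therefore active, and \eqref{eq:rel} reads $2C_\tau=C_\tau$. This proves
the Claim for $t\ge4$.

\subsection*{Step 3: the links}
Let $1\le t\le3$. Then either $b=0$, or $b$ is represented by one letter
$a_0$ of cost $\ell(b)$. A nonzero vector lies in at most one of the
three subspaces $\langle u_{4s+1},\dots,u_{4s+4}\rangle$. Choose $s$ so
that neither vector of $a_0$ lies in this subspace; if $b=0$, take any
$s$ and read $a_0$ as zero.

Let $(P,Q)$ be either link with index $s$. Let $g\in G$ be the common
class of $(P,0)$ and $(0,Q)$, and put $\rho=\min(2\rk P,3\rk Q)$. We
check that
\begin{equation}\label{eq:link}
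  \ell(g+b)+j\ge\rho+\min(t,2).
\end{equation}
By the choice of $s$, adding $a_0$ to $(P,0)$ or to $(0,Q)$ raises
$\tilde\ell$ by $\ell(b)$, to at least $\rho+\ell(b)$. Any other
representative of $g$ differs from one of these two by a nonempty sum of
the other five links. Distinct links are diagonal with disjoint supports,
so this representative has $\tilde\ell\ge\rho+5$. Adding $a_0$ lowers
$\tilde\ell$ by at most $3$. This proves \eqref{eq:link}.

For the long link, $\rho=6$. The element $g$ is the sum of three letters
of cost $2$, and also of two letters of cost $3$. Both words are active
by \eqref{eq:link}, so
\[
  3C_2=2C_3 .
\]
If $t=1$, then $(b,j)=(0,1)$, because $\ell$ does not take the value $1$.
In this case the Claim holds with $\kappa=C_2/2$.

If $t$ is $2$ or $3$, we also use the short link, for which $\rho=2$. Now
$g$ is represented by a letter of cost $2$ and by a letter of cost $3$,
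and $\ell(g+b)+j\ge4$. Both letters are active, so $C_2=C_3$. Together
with $3C_2=2C_3$ this gives $C_2=C_3=0$. The Claim and
Theorem~\ref{thm:rigid} are proved. \qed

\section{Comparison with curves}

The proof of Theorem~\ref{thm:criterion} uses
$H^1(\bP^m,\mathcal{E}nd\,\cA)=0$, which fails for $m=1$. The next
statement shows that the restriction $m\ge2$ in Theorem~\ref{thm:main} is
necessary. It is included for contrast, and no priority is claimed for
it. Like Bozlee's argument for abstract curves \cite{Bo1}, the proof
takes place in Ishii's moduli of subalgebras \cite{Is}.

\begin{thm}\label{thm:curves}
  If $F$ is the forest of a branchvariety of dimension $\le1$, then
  $\Br_F(\bP^n)$ is connected.
\end{thm}

\begin{proof}
  We can move the connected components of $X$ separately, and points
  present no difficulty. So let $X$ be a connected curve. Its forest
  records its degree $d$ and the number $\delta=d-\chi(\cO_X)$.

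  Choose coordinates so that $x_0,x_1$ have no common zero on $X$, and
  scale the other coordinates to zero. Since $\PGL_{n+1}$ is connected,
  this reduces us to covers of a fixed line $\bP^1$. We may assume that
  the fiber over $(1:0)$ is reduced. Split $\pi_*\cO_X$ into line
  bundles, replace $x_1$ by $tx_1$ in the structure constants of the
  multiplication, and set $t=0$. The limit is locally free and is a
  trivial cover over $x_0\ne0$. It is thus a point of the projective
  scheme $Y_\delta$ of $\cO$-subalgebras of colength $\delta$ in
  $\cO^d=\cO_{\bP^1}^d$. This scheme carries a flat family of
  branchvarieties.

  A graph on $\{1,\dots,d\}$ with $\delta$ edges, possibly multiple but
  not loops, defines a \emph{nodal} point of $Y_\delta$: for each edge
  glue the two corresponding sheets over a point of $\bP^1$, using
  distinct points for distinct edges. The choice of these points does not
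  affect the connected component. We show by induction on $\delta$ that
  every connected component of $Y_\delta$ contains a nodal point.

  Let $\cA\in Y_\delta$, $\delta>0$. We first find a subalgebra
  $\cA'\supset\cA$ of colength $\delta-1$. Work at a point $q$ where
  $\cA\ne\cO^d$, with local parameter $u$, and take the largest $i$ with
  $u^i\cO^d\not\subset\cA$. If $i\ge1$, adjoin an element of $u^i\cO^d$
  spanning a simple $\cA$-submodule of $(\cA+u^i\cO^d)/\cA$; its square
  lies in $\cA$. If $i=0$, then $\cA/u\cO^d\subset k^d$ is the algebra of
  functions constant on the blocks of a partition, and we split one block
  in two.

  The annihilator $J\subset\cA$ of $\cA'/\cA$ is the ideal of a subscheme
  $Z$ of length $2$ in the fiber of $X'=\Spec\cA'$ over $q$, and
  $\cA=\cO+J$. The same formula defines a morphism
  $\Hilb^2(X'/\bP^1)\to Y_\delta$. Each pair of sheets gives a rational
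  section of $\Hilb^2(X'/\bP^1)\to\bP^1$, which extends over $q$. If $Z$
  is reduced, it lies on such a section. If $Z$ is supported at one point
  $y$, the fiber is nonreduced at $y$, so by flatness at least two sheets
  pass through $y$. Their section meets the projective space of length
  $2$ subschemes of the fiber supported at $y$, and this space contains
  $Z$.

  In either case $\cA$ lies in the same connected component as the
  algebra obtained from $\cA'$ by gluing two fixed sheets over a general
  point. Consider the pairs $(\cA'',q')$, with $\cA''$ in the connected
  component of $\cA'$ in $Y_{\delta-1}$ and $q'$ outside the support of
  $\cO^d/\cA''$. They form a connected scheme, which maps to $Y_\delta$
  by gluing those two sheets over $q'$. By induction some $\cA''$ is
  nodal, and so the image contains a nodal point.

  The graph obtained from $X$ is connected, since the forest is locally
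  constant. It remains to join any two connected graphs. Let $ij$ and
  $jl$ be edges with $i,j,l$ distinct. When their points collide, the
  three sheets become glued at one point, and the edges $ij$ and $il$
  have the same limit. So we may replace $jl$ by $il$. Repeating this
  move, we make every edge contain the vertex $1$. If an edge $1j$ with
  $j\ne2$ is multiple, two more moves change one copy of it into $2j$ and
  then into $12$. Every connected graph is thereby joined to the star at
  $1$ in which only the edge $12$ may be multiple.
\end{proof}

The islands of Theorem~\ref{thm:main} consist of reducible varieties,
none of which can be smoothed. A weaker form of Hartshorne's theorem is
therefore still possible.

\begin{ques}
  Do any two smooth branchvarieties of $\bP^n$ with the same forest lie
  in the same connected component?
\end{ques}

\end{document}
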